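\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newcommand{\hh}{\operatorname{h}}
\newcommand{\hhat}{\hat{\operatorname{h}}}
\newcommand{\hdagger}{\operatorname{h}^\dagger}
\newcommand{\hnaive}{\operatorname{h}^{\mathrm{n}}}
\newcommand{\dd}{\operatorname{d}}
\newcommand{\algcl}{^{\mathrm{alg}}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\on}[1]{\operatorname{#1}}

\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{remark}[df]{Remark}
\newtheorem{assumption}[df]{Assumption}
\theoremstyle{plain}
\newtheorem{proposition}[df]{Proposition}
\newtheorem{lemma}[df]{Lemma}
\newtheorem{theorem}[df]{Theorem}
\newtheorem{corollary}[df]{Corollary}

\title[Heights on hyperelliptic Jacobians]{A maximum-principle approach to na\"ive heights on hyperelliptic Jacobians}
\author{Claude}
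\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Holmes's theorem that the na\"ive height on the Jacobian of a hyperelliptic curve over a global field exceeds the N\'eron-Tate height by at most a computable constant, so that the points of bounded N\'eron-Tate height can be listed. The proof uses the formal properties of N\'eron's local pairing and one elementary estimate for functions on the curve. It gives the constant by a closed formula in the distances between the branch points. For Holmes's example of genus 11 the bound drops from $5790\log 101$ to $22\log 101$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Previous explicit work on height differences}
To list the rational points of bounded N\'eron-Tate height $\hhat$ on a Jacobian, one needs a more elementary height and an explicit inequality between the two. For elliptic curves such inequalities are due, among others, to Zimmer \cite{Zim76}, Silverman \cite{Sil90}, and Cremona, Prickett and Siksek \cite{CPS06}. Flynn and Smart \cite{FS97} and Stoll \cite{Sto99, Sto17} treated hyperelliptic curves of genus 2 and 3, using equations for the Kummer variety and its duplication map.

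Holmes \cite{Hol14} treated hyperelliptic curves of every genus $g$ with a rational Weierstrass point $\infty$, over $\mathbb{Q}$ or a global function field of odd characteristic. His na\"ive height $\hdagger$ of a point $[\sum_i (p_i - \infty)]$ is the height of the polynomial $\prod_i (x - x_{p_i})$. His main result is that an upper bound for $\hdagger - \hhat$ can be computed, and with it the sets of points of bounded N\'eron-Tate height. At the finite places his proof follows intersection numbers through a resolution of singularities and bounds the contribution of the fibral divisors. At the infinite place it needs an effective estimate for the Arakelov-Green function, for which he refers to two separate proofs, of 33 and of 13 pages.

\subsection{A closed formula for the bound}
Let $K$ be any global field of characteristic different from 2, with $\epsilon$ Archimedean absolute values (counted as in Definition \ref{df:places}). Write $\delta_\nu$ for the least $\nu$-adic chordal distance between two branch points of the curve. We will prove that
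\begin{equation}\label{eq:main}
\hdagger \le \hhat + g(2g+1)\,c, \qquad \text{where } c = 2\epsilon + \sum_{\nu} \log \frac{1}{\delta_\nu},
\end{equation}
at all algebraic points of the Jacobian. Holmes's theorem follows (Corollary \ref{cor:main}).

The only substantial result that we quote in proving \eqref{eq:main} is N\'eron's decomposition of the height pairing into local pairings, which is also the starting point of \cite{Hol14}. It supplies identities and continuity, and no estimates. We never use a construction of the local pairings, so regular models, Arakelov metrics, theta functions and Kummer varieties do not appear.

\subsection{Size of the bounds}
\subsubsection{Number fields}
An Archimedean absolute value contributes $2 + \log(1/\delta_\nu)$ to $c$, so the only numerical work is to locate the roots of one polynomial. Finding a practical way to compute the Archimedean bounds is among the open problems listed in \cite[\S 1.3]{Hol14}.

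\subsubsection{Function fields}
For the curves $y^2 = x^{2g+1} + t$ over $\mathbb{F}_\ell(t)$ considered in \cite[\S 7]{Hol14}, the constant in \eqref{eq:main} is $2g \log \ell$. The calculation takes a few lines (Section \ref{sec:example}).

\subsection{Other approaches in arbitrary genus}
Laga and Thorne \cite{LT25} describe the Kummer embedding of an odd hyperelliptic Jacobian and its duplication map by means of pure spinors. For $y^2 = x^{2g+1} + a_1x^{2g} + \dots + a_{2g+1}$ with $a_i \in \mathbb{Z}$, their results give
\[
\hdagger \le \hhat + \tfrac{1}{6}g(7g+5) \log \max_i \abs{a_i}^{1/i} + O_g(1).
\]
Their theory does more than ours: it bounds the full Kummer height, and its dependence on $g$ is better than that of our estimate in terms of coefficients (Remark \ref{rk:c}). Bounds for general abelian varieties in theta coordinates are given by Zarhin and Manin \cite{ZM72} and by David and Philippon \cite{DP02}. Exact formulae for local heights in terms of potential theory on the curve are given by de Jong \cite{dJ12} and Kang \cite{Kan26}.

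\section{Outline}

We begin with a function on the curve whose only pole is at a Weierstrass point, and bound it in terms of the positions of its zeros. At a non-Archimedean absolute value this is a version of Gauss's lemma (Lemma \ref{lem:nonarch}). At an Archimedean one it follows from the maximum principle and Harnack's inequality, in the manner of the Borel-Carath\'eodory theorem (Lemma \ref{lem:arch}).

This bounds the local N\'eron pairing for certain principal divisors. The Jacobian over a local field is compact, so every divisor of degree zero has large multiples which are almost principal, and the bound passes to the limit (Proposition \ref{prop:pairing}). The idea is adapted from the usual compactness proof that the local pairing is unique; see \cite[\S 2]{Gro86}. The outcome is a single inequality, Theorem \ref{thm:local}, valid at every place.

In Section \ref{sec:naive} we sum this inequality over the places. The plan of that section is taken from \cite[\S\S 5--6]{Hol14}: one pairs a divisor with its image under the hyperelliptic involution, and the diagonal terms outweigh the others. The bound for the other terms is an explicit form of Mumford's inequality \cite{Mum65}. This completes the proof of the main result. Section \ref{sec:twosided} is a supplement, which recovers the two-sided comparison that Holmes uses as an intermediate step.

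\subsection{Setup and notation}

\begin{df}\label{df:places}
Let $K$ be a global field of characteristic different from $2$. Let $M_K$ be a multi-set of absolute values of $K$ satisfying the product formula, whose Archimedean members are induced by embeddings in $\mathbb{C}$. Put $\epsilon_\nu = 1$ if $\nu$ is Archimedean and $\epsilon_\nu = 0$ otherwise, and let $\epsilon = \sum_\nu \epsilon_\nu$. When the summand involves a finite extension $L/K$, the symbol $\sum_\nu$ denotes the sum over the extensions to $L$ of the members of $M_K$, with weights $[L_\nu : K_\nu]/[L:K]$. The height of a non-zero polynomial $U$ with coefficients $u_i$ is $\hh(U) = \sum_\nu \log \max_i \abs{u_i}_\nu$.
\end{df}

\begin{df}
Let $g \ge 1$, let $f \in K[X,S]$ be a form of degree $2g+2$ with non-zero discriminant, and let $C$ be the curve $Y^2 = f(X,S)$ in $\mathbb{P}(1,1,g+1)$. Put $x = X/S$ and $y = Y/S^{g+1}$. We write $p \mapsto p^-$ for the hyperelliptic involution and $W$ for its set of $2g+2$ fixed points, the Weierstrass points. Let $J$ be the Jacobian of $C$, let $\hhat$ be the N\'eron-Tate height for twice the theta divisor, and let $\langle -,- \rangle$ be the symmetric bilinear form with $\langle P,P \rangle = \hhat(P)$.
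\end{df}

\begin{df}
For a point $p = (X_p : S_p : Y_p)$, let $\norm{p}_\nu$ be the Euclidean norm of $(X_p, S_p)$ if $\nu$ is Archimedean, and its maximum norm otherwise. Set
\[
\hh_2(p) = \sum_\nu \log \norm{p}_\nu \ge 0, \qquad \rho_\nu(p,q) = \frac{\abs{X_pS_q - X_qS_p}_\nu}{\norm{p}_\nu \norm{q}_\nu}.
\]
Thus $\rho_\nu(p,q)$ is the chordal distance between the images of $p$ and $q$ in $\mathbb{P}^1$. It is at most $1$ and satisfies the triangle inequality. Finally, set
\[
\delta_\nu = \min_{w \ne w' \in W} \rho_\nu(w,w'), \qquad c_\nu = 2\epsilon_\nu + \log \frac{1}{\delta_\nu}, \qquad c = \sum_\nu c_\nu.
\]
\end{df}

We will use two properties of $\rho_\nu$. First, the product formula gives
\begin{equation}\label{eq:product}
\sum_\nu \log \rho_\nu(p,q) = -\hh_2(p) - \hh_2(q) \qquad (q \ne p, p^-).
\end{equation}
Second, a function $z$ with divisor $a + a^- - b - b^-$ is a quotient of two linear forms in $X$ and $S$, so that
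\begin{equation}\label{eq:moebius}
\abs{z(p)}_\nu = \kappa\, \frac{\rho_\nu(p,a)}{\rho_\nu(p,b)} \qquad \text{with $\kappa > 0$ independent of $p$.}
\end{equation}

\begin{remark}\label{rk:c}
The constant $c$ can be computed from the roots of $f$, since $c_\nu = 0$ at each non-Archimedean $\nu$ where $f$ is integral with unit discriminant. It can also be bounded directly from the coefficients. By Gauss's lemma and Landau's inequality, the norms of the linear factors of a form of degree $2g+2$ have product at most $2^{(2g+2)\epsilon_\nu}$ times its largest coefficient. Bounding $\delta_\nu$ below by the product of $\rho_\nu(w,w')$ over all unordered pairs and using \eqref{eq:product}, we get
\[
c - 2\epsilon \le (2g+1) \sum_{w \in W} \hh_2(w) \le (2g+1)\bigl(\hh(f) + (2g+2)\epsilon \log 2\bigr).
\]
\end{remark}

\section{Non-Archimedean results}

The following definition applies at every $\nu$. We omit the subscript $\nu$ when working at a single absolute value.

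\begin{df}
Let $F \in K_\nu\algcl[z]$ be monic and separable of odd degree, with all its roots in the disc $\abs{z} \le 1$. A function $\phi = A(z) + B(z)v$ on the affine curve $v^2 = F(z)$, where $A$ and $B$ are polynomials, is \emph{normalised of degree $N$} if $A^2 - B^2F$ is monic of degree $N$ and has all its roots in the same disc.
\end{df}

\begin{lemma}\label{lem:nonarch}
If $\nu$ is non-Archimedean and $\phi$ is normalised, then $\abs{\phi} \le 1$ wherever $\abs{z} \le 1$.
\end{lemma}
\begin{proof}
The polynomials $F$ and $A^2 - B^2F$ have integral coefficients. Suppose that $A$ or $B$ does not. Divide both by a coefficient of largest absolute value and reduce modulo the maximal ideal. This gives $\bar{A}^2 = \bar{B}^2 \bar{F}$ with $\bar{A}$, $\bar{B}$ not both zero, which is impossible because $\bar{F}$ has odd degree. So $A$ and $B$ are integral. Since $\abs{z} \le 1$ implies $\abs{v} \le 1$, the lemma follows.
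\end{proof}

\section{Archimedean results}

\begin{lemma}\label{lem:arch}
If $\nu$ is Archimedean and $\phi$ is normalised of degree $N$, then $\log\abs{\phi} \le 2N$ wherever $\abs{z} \le 1$.
\end{lemma}
\begin{proof}
Let $m$ be the maximum of $\log \abs{\phi}$ on the compact part $\abs{z} \le 1$ of the curve. The rest of the curve is parametrised by $0 < \abs{t} < 1$, via
\[
z = t^{-2}, \qquad v = t^{-\deg F} \prod_{F(\alpha) = 0} (1 - \alpha t^2)^{1/2},
\]
and $t \mapsto -t$ changes the sign of $v$. The meromorphic function $\psi = t^N \phi$ therefore satisfies $\psi(t)\psi(-t) = \pm\prod_\beta (1 - \beta t^2)$, where $\beta$ runs over the roots of $A^2 - B^2F$. Hence $\psi$ is holomorphic and nowhere zero on $\abs{t} < 1$, and $\abs{\psi(0)} = 1$.

It follows that $H = m - \log\abs{\psi}$ is harmonic on this disc, with $H(0) = m$. Its lower limit as $\abs{t} \to 1$ is non-negative, so $H \ge 0$. Let $0 < s < 1$. The maximum principle for $\phi$ on the part $\abs{z} \le s^{-2}$ of the curve gives a point with $\abs{t} = s$ at which $\log\abs{\phi} \ge m$, that is, $H(t) \le N\log(1/s)$. By Harnack's inequality,
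\[
\frac{1-s}{1+s}\, m \le H(t) \le N \log\frac{1}{s}.
\]
Dividing by $1-s$ and letting $s \to 1$ gives $m \le 2N$.
\end{proof}

\section{Local N\'eron pairings}

\subsection{N\'eron's theorem}
For the following see \cite{Ner65}, \cite[Chapter 11]{Lan83} and \cite[\S\S 2, 4]{Gro86}. We use the sign of \cite{Gro86}, which is opposite to that of the intersection pairing used in \cite{Hol14}.

\begin{theorem}[N\'eron]\label{thm:neron}
For each $\nu$ there is a real-valued pairing $[D,E]_\nu$ between divisors of degree zero on $C(K_\nu\algcl)$ with disjoint supports, such that:
\begin{enumerate}
\item[(i)] it is symmetric and biadditive;
\item[(ii)] $[\on{div}\phi, \sum_j n_jq_j]_\nu = \sum_j n_j\log\abs{\phi(q_j)}_\nu$;
\item[(iii)] if $p_0$ and the points of $E$ are rational over a finite extension $k/K_\nu$, then $p \mapsto [p - p_0, E]_\nu$ is continuous on $C(k) \setminus \on{supp} E$;
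\item[(iv)] if $D$ and $E$ are divisors on $C(K\algcl)$, then $[D,E]_\nu = 0$ for almost all $\nu$, and $\sum_\nu [D,E]_\nu = \langle [D],[E] \rangle$.
\end{enumerate}
\end{theorem}

\subsection{An upper bound for the pairing}
For the rest of this section we fix $\nu$ and two distinct points $p$, $q \in C(K_\nu\algcl) \setminus W$.

\begin{proposition}\label{prop:pairing}
Let $w \ne w'$ be Weierstrass points, let $z$ be a function with divisor $2w' - 2w$, and let $r$ be the maximum of $\abs{z}$ on $\{p,q\} \cup (W \setminus \{w\})$. Then
\[
[p - w, q - w'] \le \frac{1}{2} \log \frac{r}{\abs{z(p)}} + 2\epsilon_\nu.
\]
\end{proposition}
\begin{proof}
Suppose first that $a_1, \dots, a_N$ are points outside $\{w,w',q\}$ such that $\sum_i (a_i - w)$ is the divisor of a function $\phi$. Put $R = \max(r, \max_i \abs{z(a_i)})$. We claim that
\begin{equation}\label{eq:principal}
\sum_{i=1}^N [a_i - w, q - w'] \le \sum_{i=1}^N \left( \frac{1}{2}\log\frac{R}{\abs{z(a_i)}} + 2\epsilon_\nu \right).
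\end{equation}
Rescale $z$ so that $R = 1$. Over $K_\nu\algcl$, the curve $C \setminus \{w\}$ has the equation $v^2 = \prod_{u \in W \setminus \{w\}} (z - z(u))$, and $\phi$ is regular on it. Rescale $\phi$ so that $\phi(a)\phi(a^-) = \prod_i (z(a) - z(a_i))$ for all $a \ne w$. Then $\phi$ is normalised of degree $N$, so $\log\abs{\phi(q)} \le 2N\epsilon_\nu$ by Lemmas \ref{lem:nonarch} and \ref{lem:arch}. Taking $a = w'$ gives $\abs{\phi(w')}^2 = \prod_i \abs{z(a_i)}$. The left side of \eqref{eq:principal} is $\log\abs{\phi(q)/\phi(w')}$ by (ii), so the claim holds.

Now let $k/K_\nu$ be a finite extension over which $p$, $q$ and the Weierstrass points are rational. Choose distinct $w_1, \dots, w_g \in W \setminus \{w,w'\}$. The map
\[
C^g \to J, \qquad (b_1, \dots, b_g) \mapsto \Bigl[\sum\nolimits_j (b_j - w_j)\Bigr]
\]
is \'etale at $(w_1, \dots, w_g)$. Indeed, the divisor of a non-zero regular differential consists of $g-1$ fibres of $x$, so it cannot contain all the $w_j$. By the inverse function theorem, the map has a continuous local inverse near $0 \in J(k)$.

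Since $J(k)$ is a compact group, $n[p-w] \to 0$ along some sequence of integers $n \to \infty$. Along this sequence we obtain points $b_{n,j} \to w_j$ in $C(k)$ such that $n(p - w) + \sum_j (b_{n,j} - w_j)$ is principal. As $2w_j - 2w$ is principal, so is
\[
n(p-w) + \sum_{j=1}^g (b_{n,j} - w) + \sum_{j=1}^g (w_j - w).
\]
Apply \eqref{eq:principal} to this divisor for large $n$. We have $R \to r$, and the last $2g$ terms on each side stay bounded (on the left by (iii)). Dividing by $n$ and passing to the limit proves the proposition.
\end{proof}

\subsection{Comparison with the chordal distance}

\begin{df}\label{df:gamma}
Choose Weierstrass points $w \ne w'$, and set
\[
\gamma_\nu(p,q) = [p - w, q - w']_\nu + \frac{1}{2} \log \frac{\rho_\nu(p,w')\rho_\nu(q,w)}{\rho_\nu(w,w')}.
\]
\end{df}
This does not depend on the choice. If $w$ is replaced by a third Weierstrass point $u$, then by (ii) and \eqref{eq:moebius} the first term increases by
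\[
[w - u, q - w'] = \frac{1}{2}\log\frac{\rho(q,w)\rho(w',u)}{\rho(q,u)\rho(w',w)},
\]
and the second term decreases by the same amount. By symmetry we may also replace $w'$, and any two choices are connected by such moves.

\begin{theorem}\label{thm:local}
For every $w \in W$ we have
\[
\gamma(p,q) \le \frac{1}{2}\log\max\bigl(\rho(p,w), \rho(q,w)\bigr) + c_\nu.
\]
\end{theorem}
\begin{proof}
Take $w'$, $z$ and $r$ as in Proposition \ref{prop:pairing}, and write $\abs{z(a)} = \kappa\rho(a,w')/\rho(a,w)$ by \eqref{eq:moebius}. Put $\mu = \min(\rho(p,w), \rho(q,w))$. Every $a \in \{p,q\} \cup (W \setminus \{w\})$ has $\rho(a,w) \ge \min(\mu,\delta) \ge \mu\delta$, so $r \le \kappa/(\mu\delta)$. Also $\rho(w,w') \ge \delta$. The proposition gives
\[
\gamma(p,q) \le \frac{1}{2}\log\left( \frac{\rho(p,w)}{\mu\delta\,\rho(p,w')} \cdot \frac{\rho(p,w')\rho(q,w)}{\delta} \right) + 2\epsilon_\nu,
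\]
which is the stated bound.
\end{proof}

\begin{corollary}\label{cor:local}
We have $\gamma(p,q) \le c_\nu$ and
\[
\gamma(p,p^-) \le \frac{1}{2}\sum_{u \in W} \log\rho(p,u) + \left(g + \frac{3}{2}\right)c_\nu.
\]
\end{corollary}
\begin{proof}
The first bound holds because $\rho \le 1$. For the second, apply the theorem with $q = p^-$ and with $w$ chosen to minimise $\rho(p,w)$. By the triangle inequality (the strong one if $\epsilon_\nu = 0$), each of the other $2g+1$ Weierstrass points $u$ has $\rho(p,u) \ge 2^{-\epsilon_\nu}\delta \ge e^{-c_\nu}$. So we may add the non-negative terms $\frac{1}{2}(\log\rho(p,u) + c_\nu)$ to the right side.
\end{proof}

\section{The na\"ive height}\label{sec:naive}

\begin{assumption}\label{ass:odd}
In this section $f(x,1)$ has degree $2g+1$, so that $C$ has a rational Weierstrass point $\infty$ over $S = 0$.
\end{assumption}

An effective divisor on $C \setminus \{\infty\}$ is \emph{reduced} if it has degree at most $g$ and contains no divisor of the form $p + p^-$. Every $P \in J(K\algcl)$ equals $[D - \deg(D)\infty]$ for a unique reduced $D$, and $P$ lies in $J(K)$ exactly when the Mumford representation of $D$ has coefficients in $K$ (see \cite[IIIa, \S\S 1--2]{Mum84} for this representation).

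\begin{df}[{\cite[\S 6]{Hol14}}]\label{df:dagger}
Given $P \in J(K\algcl)$, remove any Weierstrass points from its reduced divisor, and call the result $p_1 + \dots + p_d$. Set
\[
U_P = \prod_{i=1}^d (x - x_{p_i}), \qquad \hdagger(P) = \hh(U_P).
\]
For $B \in \mathbb{R}$, let $M^\dagger(B)$ and $\hat{M}(B)$ be the sets of $P \in J(K)$ with $\hdagger(P) \le B$ and with $\hhat(P) \le B$ respectively.
\end{df}

\begin{theorem}\label{thm:height}
For all $P \in J(K\algcl)$ we have $\hdagger(P) \le \hhat(P) + g(2g+1)c$.
\end{theorem}
\begin{proof}
Differences of Weierstrass points are torsion in $J$. So for distinct non-Weierstrass points $p$ and $q$, Theorem \ref{thm:neron}(iv) and \eqref{eq:product} give
\[
\sum_\nu \gamma_\nu(p,q) = \langle [p - \infty], [q - \infty] \rangle - \tfrac{1}{2}\hh_2(p) - \tfrac{1}{2}\hh_2(q).
\]
Put $T = \sum_i \hh_2(p_i)$. We have $p_i \ne p_j^-$ for all $i$ and $j$. Up to torsion, $\sum_i [p_i - \infty] = P$ and $\sum_j [p_j^- - \infty] = -P$. Hence
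\[
\sum_{i,j} \sum_\nu \gamma_\nu(p_i, p_j^-) = -\hhat(P) - dT.
\]
By Corollary \ref{cor:local}, each pair with $i \ne j$ contributes at most $c$. By the same corollary, \eqref{eq:product} and $\hh_2 \ge 0$, the pair $(i,i)$ contributes at most $-(g+1)\hh_2(p_i) + (g + \frac{3}{2})c$. Since $d \le g$, it follows that
\[
T \le (g + 1 - d)T \le \hhat(P) + d\left(g + d + \tfrac{1}{2}\right)c \le \hhat(P) + g\left(2g + \tfrac{1}{2}\right)c.
\]
Finally, the coefficients of $U_P$ are bounded at $\nu$ by $2^{d\epsilon_\nu}\prod_i \max(1, \abs{x_{p_i}}_\nu)$. As $c \ge 2\epsilon$, this gives $\hdagger(P) \le T + g\epsilon\log 2 \le T + gc/2$.
\end{proof}

We can now deduce Holmes's theorem, with an explicit constant and with no restriction on the Archimedean places of $K$.

\begin{corollary}\label{cor:main}
Let $B \in \mathbb{R}$ and $B' = B + g(2g+1)c$. Then
\[
\hat{M}(B) \subset M^\dagger(B').
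\]
The set $M^\dagger(B')$ is finite and computable, and $\hat{M}(B)$ is computed by evaluating $\hhat$ on it.
\end{corollary}
\begin{proof}
The inclusion is Theorem \ref{thm:height}. For $P \in J(K)$ with first Mumford polynomial $U$, we have $U_P = U/\gcd(U, f(x,1)) \in K[x]$. So the following steps produce $M^\dagger(B')$.

1) List the monic polynomials in $K[x]$ of degree at most $g$ and height at most $B'$ which are coprime to $f(x,1)$. This is a finite search, as each coefficient has height at most $B'$.

2) For each of them, form the finitely many reduced divisors obtained by choosing a point of $C$ above each root, with the multiplicity of that root, and adding a subset of $W \setminus \{\infty\}$. Keep those whose Mumford representation has coefficients in $K$.

As in \cite{Hol14}, the N\'eron-Tate heights of the resulting points are then evaluated by the algorithms of \cite{Hol12} or \cite{Mul14}.
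\end{proof}

\begin{remark}
Here, as in \cite{Hol14}, real numbers are computed to any prescribed precision. No procedure is claimed for certifying that a height is exactly equal to a given real number.
\end{remark}

\section{A two-sided comparison}\label{sec:twosided}

On the way to his main result, Holmes defines a further height $\hnaive$ from a distance $\dd_\nu$ on $C$, and bounds $|\hhat - \hnaive|$. We did not need this, but it also follows from the bound $\gamma_\nu \le c_\nu$. Assumption \ref{ass:odd} is not in force until Corollary \ref{cor:twosided}, so $X$ and $S$ play symmetric roles.

\begin{df}
Put $s = S/X$ and $y' = Y/X^{g+1}$, and let
\[
\dd_1(p,q) = \max(\abs{x_p - x_q}, \abs{y_p - y_q}), \quad \dd_2(p,q) = \max(\abs{s_p - s_q}, |y'_p - y'_q|),
\]
with the value $+\infty$ when a coordinate is infinite. For Archimedean $\nu$ set $\dd_\nu = \min(1, \dd_1, \dd_2)$. For non-Archimedean $\nu$ set $\dd_\nu = \dd_1$ if both points have $\abs{x} \le 1$; failing that, $\dd_\nu = \dd_2$ if both have $\abs{s} \le 1$; and $\dd_\nu = 1$ otherwise.
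\end{df}
This is the distance used in the comparison lemmas of \cite{Hol14}. The displayed definitions there carry an exponent $g+1$ on $y$ and $y'$, which appears to be a misprint.

Extend Definition \ref{df:gamma} by $\gamma(p,w) = \gamma(w,p) = \frac{1}{2}\log\rho(p,w)$ for $w \in W$ and $p \ne w$. Then $\gamma$ is symmetric, and by (iii) it is continuous in each variable off the diagonal, over every finite extension of $K_\nu$. Writing $\Gamma = \exp\gamma$, we have
\begin{equation}\label{eq:expand}
\Bigl[\sum_i m_ip_i, \sum_j n_jq_j\Bigr] = \sum_{i,j} m_in_j\gamma(p_i,q_j), \qquad \Gamma(p,q)\Gamma(p^-,q) = \rho(p,q)
\end{equation}
whenever the left sides are defined. Away from $W$, the first identity is biadditivity, and the second follows from (ii) and \eqref{eq:moebius} for the divisor $p + p^- - 2w$. Both extend to $W$ by continuity.

\begin{theorem}\label{thm:twosided}
There are computable constants $b_\nu$ such that
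\[
\abs{\gamma_\nu(p,q) - \log\dd_\nu(p,q)} \le b_\nu \qquad \text{for all } p \ne q.
\]
One may take $b_\nu = 0$ if $\nu$ is non-Archimedean, $f$ is integral at $\nu$, and $2\on{disc}(f)$ is a unit at $\nu$.
\end{theorem}
\begin{proof}
We write $\ll$ for an inequality up to a computable factor, independent of the points, which is $1$ at the absolute values just described. By continuity we may assume $q \ne p^-$. It suffices to prove
\[
\text{(a) } \dd(p,q) \ll \Gamma(p,q), \qquad \text{(b) } \rho(p,q) \ll \dd(p,q)\dd(p^-,q),
\]
since then $\Gamma(p,q) = \rho(p,q)/\Gamma(p^-,q) \ll \dd(p,q)$. We know that $\Gamma \ll 1$, and hence $\rho \ll \Gamma$ by \eqref{eq:expand}.

If neither of the charts $\abs{x} \le 2^{\epsilon_\nu}$ and $\abs{s} \le 2^{\epsilon_\nu}$ contains both points, then $\dd = 1$ and $\rho \gg 1$, and we are done. By symmetry, suppose that the first chart contains both. There $\abs{y} \ll 1$ and $\rho(p,q) \le \abs{x_p - x_q} \ll \rho(p,q)$. The identities $x_q - x_p = x_px_q(s_p - s_q)$ and
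\[
y_p - y_q = x_q^{g+1}(y'_p - y'_q) + y_p\bigl(1 - (1 + x_q(s_p - s_q))^{g+1}\bigr)
\]
show that $\dd_1 \ll \min(1, \dd_2)$ on this chart, and likewise $\dd_2 \ll \min(1,\dd_1)$ on the other. So we may replace $\dd$ by $\dd_1$.

For (a), let $a_1 = p, a_2, \dots, a_{2g+2}$ be the zeros of $Y - y_pS^{g+1}$ on $C$. Applying (ii) and \eqref{eq:expand} to the function $y - y_p$ shows that, for all but finitely many points $a$,
\[
\frac{|Y_a - y_pS_a^{g+1}|}{\norm{a}^{g+1}} = \lambda \prod_i \Gamma(a_i,a)
\]
with $\lambda$ independent of $a$. Multiplying the equations for $a$ and $a^-$ shows that $\lambda^2$ is the product of the norms of the linear factors of $f - y_p^2S^{2g+2}$. So $\lambda \ll 1$, as in Remark \ref{rk:c}. Unless $y_q = y_p$ we may take $a = q$, and in either case $\abs{y_p - y_q} \ll \Gamma(p,q)$. Together with $\rho \ll \Gamma$ this proves (a).

For (b), write $f(x) = f(x,1)$ and $\xi = \abs{x_p - x_q}$. By Taylor's formula,
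\begin{align*}
\dd_1(p,q)\dd_1(p^-,q) &= \max\bigl(\xi^2,\ \xi\abs{y_p + y_q},\ \xi\abs{y_p - y_q},\ \abs{f(x_p) - f(x_q)}\bigr)\\
&\gg \xi\max\bigl(\abs{y_p}, |f'(x_p)|\bigr) \gg \xi\max\bigl(\abs{f(x_p)}, |f'(x_p)|\bigr).
\end{align*}
A B\'ezout identity for $f$ and $f'$ gives a computable positive lower bound for the last maximum. It equals $1$ at the absolute values described in the statement, since there the reduction of $f$ has no multiple root.
\end{proof}

Given $P$ and $D = p_1 + \dots + p_d$ as in Definition \ref{df:dagger}, Holmes chooses disjoint effective divisors $E$ and $E'$ of degree $d$ supported on $W$. Writing $D - E = \sum_i m_ia_i$ and $D^- - E' = \sum_j n_ja'_j$, he sets $\hnaive(P) = -\sum_\nu\sum_{i,j} m_in_j\log\dd_\nu(a_i,a'_j)$.

\begin{corollary}\label{cor:twosided}
For every such choice, $|\hhat(P) - \hnaive(P)| \le 4g^2\sum_\nu b_\nu$.
\end{corollary}
\begin{proof}
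We have $\sum_\nu [D - E, D^- - E']_\nu = -\hhat(P)$ by (iv). Now apply \eqref{eq:expand} and Theorem \ref{thm:twosided}.
\end{proof}

\section{A worked example}\label{sec:example}

Let $\ell$ be a prime not dividing $2(2g+1)$, and let $K = \mathbb{F}_\ell(t)$. Normalise $M_K$ so that each place occurs once and $\abs{t} = 1/\ell$ at the place $t = 0$.

\begin{theorem}
On the Jacobian of $y^2 = x^{2g+1} + t$ we have
\[
\hdagger(P) \le \hhat(P) + 2g\log\ell \qquad \text{for all } P \in J(K\algcl).
\]
\end{theorem}
\begin{proof}
Put $r_\nu = \abs{t}_\nu^{1/(2g+1)}$. The roots of $x^{2g+1} + t$ differ by constant factors, so they and their non-zero differences all have absolute value $r_\nu$. The chordal distance between two of them is $\min(r_\nu, 1/r_\nu)$, and the distance from one of them to $\infty$ is $\min(1, 1/r_\nu)$. Hence $\delta_\nu = \ell^{-1/(2g+1)}$ at $t = 0$ and at $t = \infty$, and $\delta_\nu = 1$ elsewhere. Thus $c = 2\log\ell/(2g+1)$, and Theorem \ref{thm:height} applies.
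\end{proof}

\begin{remark}
For $(g,\ell) = (2,3)$, $(4,5)$ and $(11,101)$ the bounds are $4\log 3$, $8\log 5$ and $22\log 101$. Those obtained in \cite[\S 7]{Hol14} from regular models are $86\log 3$, $417\log 5$ and $5790\log 101$.
\end{remark}

\end{document}
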